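# A short proof of Crisp's theorem on parahoric induction and chamber homology for SL₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisp proved that, for $\mathrm{SL}_2$ over a $p$-adic field, parabolic induction acts on chamber homology by Dat's parahoric induction, and Jacquet restriction acts by taking unipotent invariants. We give a direct proof of both statements in all degrees. A 1-cycle determines an automorphism of a compactly induced representation, and we apply the functors to this automorphism. Restriction then reduces to a determinant, and induction to one inequality between averaging operators on $\mathrm{SL}_2(\mathcal O)$.

## 1. The theorem

Let $F$ be a $p$-adic field with ring of integers $\mathcal O$, maximal ideal $\mathfrak p=\varpi\mathcal O$ and residue field of order $q$. Let $G=\mathrm{SL}_2(F)$, with diagonal subgroup $M$ and upper unipotent subgroup $N$. For $j\in\mathbb Z$ put
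$$
N_j=\begin{pmatrix}1&\mathfrak p^{-j}\\0&1\end{pmatrix},\qquad
\bar N_j=\begin{pmatrix}1&0\\ \mathfrak p^{j}&1\end{pmatrix},\qquad
K_j=G\cap\begin{pmatrix}\mathcal O&\mathfrak p^{-j}\\ \mathfrak p^{j}&\mathcal O\end{pmatrix},
$$
and let
$$
J=K_0\cap K_1,\qquad L=M\cap J,\qquad
t=\begin{pmatrix}\varpi^{-1}&0\\0&\varpi\end{pmatrix},\qquad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
Then $M=L\times t^{\mathbb Z}$, $w\in K_0$ and $tw\in K_1$. The $K_j$ are the stabilisers of the consecutive vertices $v_j$ of a line $Y$ in the Bruhat–Tits tree $X$, and $tv_j=v_{j+2}$. Edges are oriented from the orbit of $v_1$ to the orbit of $v_0$.

Representations are smooth and complex, and $\operatorname{ind}$ is compact induction. The Hecke algebra $\mathcal H(\Gamma)$ of a group $\Gamma$ consists of the locally constant, compactly supported measures. Every compactly supported measure multiplies it on either side. For compact $H$, let $e_H$ be the Haar probability measure and $\mathcal R(H)$ the complexified representation ring. Put
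$$x_j=e_{N_j},\qquad y_j=e_{\bar N_j}.$$
For a character $\rho$ of $L$, the idempotent $e_\rho=\rho^{-1}e_L$ commutes with all $x_j$ and $y_j$. Dat's functor from representations of $L$ to representations of $J$ is given on characters by
$$\iota\rho=\mathcal H(J)y_1x_0\otimes_{\mathcal H(L)}\rho=\mathcal H(J)\,y_1x_0e_\rho .$$
This space is finite-dimensional: Haar measure on $J=\bar N_1LN_0$ is the product measure, so $y_1e_\rho x_0$ is locally constant.

The *chamber homology* groups $H_*^G(X)$ and $H_*^M(Y)$ are the homology groups of the following complexes, placed in degrees 1 and 0:
$$
\begin{aligned}
\mathcal R(J)&\to\mathcal R(K_0)\oplus\mathcal R(K_1),&\pi&\mapsto(\operatorname{ind}_J^{K_0}\pi,\,-\operatorname{ind}_J^{K_1}\pi),\\
\mathcal R(L)^2&\to\mathcal R(L)^2,&(\rho_0,\rho_1)&\mapsto(\rho_0+\rho_1,\,-\rho_0-\rho_1).
\end{aligned}
$$
In degree 0 the summands belong to $v_0$ and $v_1$. In degree 1 they belong to the edge $v_1\to v_0$ and, for the second copy of $\mathcal R(L)$, to the edge $v_{-1}\to v_0$. Writing $\rho^w$ for the conjugate of $\rho$ by $w$, define
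$$
\begin{aligned}
\mathrm I_1(\rho_0,\rho_1)&=\iota\rho_0+\iota(\rho_1^w),&
\mathrm I_0(\rho_0,\rho_1)&=(\operatorname{ind}_J^{K_0}\iota\rho_0,\ \operatorname{ind}_J^{K_1}\iota\rho_1),\\
\mathrm R_1(\pi)&=(\pi^{N_0},\ (\pi^{\bar N_1})^w),&
\mathrm R_0(\sigma_0,\sigma_1)&=(\sigma_0^{N_0},\ \sigma_1^{N_1}).
\end{aligned}
$$

For $\Gamma=G$ or $M$, let $\mu_\Gamma$ be the canonical isomorphism from chamber homology onto the compact part of the Hochschild homology $HH_*(\mathcal H(\Gamma))$. Let $\mathsf i$ and $\mathsf r$ be normalised parabolic induction and Jacquet restriction along $MN$, and also the maps they induce on Hochschild homology. These definitions are recalled in §2.

**Theorem** (Crisp [C1]). *The maps $\mathrm I$ and $\mathrm R$ are chain maps, and on chamber homology*
$$\mathsf i\circ\mu_M=\mu_G\circ\mathrm I,\qquad \mathsf r\circ\mu_G=\mu_M\circ\mathrm R .$$

In particular $\mathsf i$ and $\mathsf r$ preserve the compact parts. In the notation of [C1], the theorem says that $\mathrm I=\mathrm i_c$ and $\mathrm R=\mathrm r_c$.

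### Previous work

The only earlier proof I know is Crisp's. It has the following parts.

- The formula for $\mathsf r$ rests on an integral formula for $\mathsf r$ on the Hochschild complex [C2], and on Nistor's translation of that formula to smooth group homology [N].
- The formula for $\mathsf i$ in degree 0 is deduced from Dat's theorem on parahoric and parabolic induction [D, (1.4)].
- The formula for $\mathsf i$ in degree 1 is obtained indirectly. It uses the formula for $\mathsf r$, the identity $\mathrm{RI}=1+w$, the geometric lemma [BZ], Nistor's theorem that $\mathsf r$ is injective in degree 1, and the theorem of [C2] that $\mathsf i$ preserves compact parts.
- That $\mathrm I$ is a chain map comes from an intertwining formula, based on a structure theory for groups with an Iwahori decomposition.

### What is new

The proof below uses none of these results. It takes from the literature only the two identifications needed to state the theorem, together with textbook facts. The case of Dat's theorem that is needed is proved along the way (Proposition 3).

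The new steps are a determinant calculation for $\mathsf r$, the inequality (7), and a factorisation of the action of $t$ on $\mathsf i(\operatorname{ind}_L^M\rho)$ into one operator from $K_1$ and one from $K_0$. No case distinction on $\rho$ or its conductor is needed.

Several ingredients have antecedents. The class $[u]$ below is the Dennis trace, and the automorphism in Lemma 1(b) is familiar from Mayer–Vietoris sequences for amalgams [W]. Lemma 2 is in substance the $\mathrm{SL}_2$ case of Dat's extension [D] of a theorem of Howlett and Lehrer [HL]. The passage from it to Proposition 3 is a stabilisation argument of the kind used by Jacquet, Bernstein and Dat. The $x_j$ and $y_j$ are also treated as orthogonal projections in [C1] and [CMO].

## 2. Cycles as automorphisms

Let $\Gamma$ be $G$ or $M$, acting on its tree $X$ or $Y$, and write $\mathcal H=\mathcal H(\Gamma)$. We first recall the two identifications.

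**The action of functors.** The group $HH_*(\mathcal H)$ is the Hochschild homology of the category of finitely generated $\Gamma$-modules, or equally of its subcategory of projectives ([K], [Mc]; see [C2, §2]). The functors $\mathsf i$ and $\mathsf r$ act by being applied to each morphism in a chain.

Thus a finitely generated projective module $V$ has a class $[V]\in HH_0$, given by the cycle $\mathrm{id}_V$. An automorphism $u$ of $V$ has a class $[u]\in HH_1$, given by the cycle $u^{-1}\otimes u$. For $\Phi=\mathsf i$ or $\mathsf r$,
$$\Phi[V]=[\Phi V],\qquad \Phi[u]=[\Phi u].$$
Concretely, write $V\cong\mathcal H^ne$ with $e$ an idempotent matrix, and write maps as right multiplication by matrices. Then $[V]$ and $[u]$ are represented by $\operatorname{tr}e$ and $\operatorname{tr}(u^{-1}\otimes u)$. Here $\operatorname{tr}$ is the usual trace chain map, with $\operatorname{tr}(a\otimes b)=\sum a_{kl}\otimes b_{lk}$. Multiplying $u$ by a nonzero scalar does not change $[u]$.

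**The map $\mu_\Gamma$.** The smooth homology of a $\Gamma$-module $E$ is computed by a complex $C_c^\infty(\Gamma^n,E)$ whose last differential is
$$d\phi=\int_\Gamma\bigl(\phi(g)-g\cdot\phi(g)\bigr)\,dg .$$
Blanc and Brylinski [BB] identify the Hochschild complex of $\mathcal H$ with this complex for $E=\mathcal H$, on which $\Gamma$ acts by conjugation. In degree 0 the identification is the identity. In degree 1 it is
$$\beta(f\otimes f')\colon\ g\mapsto f'(g)\,fg,$$
where $f'(g)$ is the density of $f'$ with respect to $dg$. Thus $d\beta(f\otimes f')=ff'-f'f$.

Let $\Gamma_c$ be the union of the compact subgroups of $\Gamma$. The summand $\mathcal H(\Gamma_c)$ of $\mathcal H$, consisting of the elements supported on $\Gamma_c$, has the projective resolution ([HN], [S])
$$0\to\bigoplus_{\text{edges }\eta}\mathcal H(\Gamma_\eta)\,\eta\xrightarrow{\ \partial\ }\bigoplus_{\text{vertices }v}\mathcal H(\Gamma_v)\,v\xrightarrow{\ \varepsilon\ }\mathcal H(\Gamma_c)\to0 .$$
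Here $\partial$ is the simplicial boundary and $\varepsilon$ adds the coefficients. The coinvariants of the resolution form the chamber complex, a representation $\mathcal H(H)^ne$ of a stabiliser $H$ corresponding to $\operatorname{tr}e$. This defines $\mu_\Gamma$. In degree 0 it is induced by $\varepsilon$. In degree 1 it is the inverse of the connecting homomorphism, so for an edge chain $z$ and $\phi\in C_c^\infty(\Gamma,\bigoplus_v\mathcal H(\Gamma_v)v)$,
$$d\phi=\partial z\quad\Longrightarrow\quad \mu_\Gamma(z)\text{ is represented by }\beta^{-1}(\varepsilon\phi).\tag{1}$$
A different sign convention would change $\mu_G$ and $\mu_M$ by the same sign, and would not affect the theorem.

**Lemma 1.**

(a) *For a finite-dimensional representation $\sigma$ of a vertex stabiliser $\Gamma_v$, we have $\mu_\Gamma(\sigma)=[\operatorname{ind}_{\Gamma_v}^\Gamma\sigma]$.*

(b) *Let $\pi,\pi'$ be finite-dimensional representations of $J$, with isomorphisms*
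$$a\colon\operatorname{ind}_J^{K_1}\pi\to\operatorname{ind}_J^{K_1}\pi',\qquad b\colon\operatorname{ind}_J^{K_0}\pi'\to\operatorname{ind}_J^{K_0}\pi .$$
*Induce both to $G$, and let $u$ be the automorphism "$a$ followed by $b$" of $\operatorname{ind}_J^G\pi$. Then $\mu_G(\pi-\pi')=[u]$.*

(c) *Let $\rho$ be a character of $L$, and let $u$ be an automorphism of the $M$-module $\rho\otimes\mathbb C[t^{\pm1}]^n$ with $\det u\in\mathbb C^\times t^m$. Then $[u]=m\,\mu_M(\rho,-\rho)$.*

*Proof.* (a) Induction takes $\mathcal H(\Gamma_v)^ne$ to $\mathcal H^ne$, so both sides are represented by $\operatorname{tr}e$.

(b) Write $\pi=\mathcal H(J)^ne$ and $\pi'=\mathcal H(J)^ne'$. Then $a^{\pm1}$ and $b^{\pm1}$ are matrices over $\mathcal H(K_1)$ and $\mathcal H(K_0)$ respectively, and
$$aa^{-1}=b^{-1}b=e,\qquad a^{-1}a=bb^{-1}=e',\qquad u=ab .$$
The Hochschild boundary of $u^{-1}\otimes a\otimes b$ is $b^{-1}\otimes b-u^{-1}\otimes u+a^{-1}\otimes a$. Hence $[u]$ is represented by $c_0+c_1$, where $c_0=\operatorname{tr}(b^{-1}\otimes b)$ and $c_1=\operatorname{tr}(a^{-1}\otimes a)$.

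The boundaries of $c_0$ and $c_1$ are $f$ and $-f$, where $f=\operatorname{tr}e-\operatorname{tr}e'$. The function $\beta(c_j)$ is supported in $K_j$ and takes values in $\mathcal H(K_j)$. So $\phi=\beta(c_0)v_0+\beta(c_1)v_1$ satisfies
$$d\phi=fv_0-fv_1=\partial\bigl(f\,(v_1\to v_0)\bigr).$$
Now apply (1).

(c) Let $c=e_\rho t^{-1}\otimes e_\rho t$. The function $\beta(c)$ is supported in $tL$, takes values in $\mathcal H(L)$, and has integral $e_\rho$. So $\phi=\beta(c)v_{-1}$ satisfies
$$d\phi=e_\rho v_{-1}-e_\rho v_1=\partial\bigl(e_\rho(v_1\to v_0)-e_\rho(v_{-1}\to v_0)\bigr).$$
By (1), $c$ represents $\mu_M(\rho,-\rho)$. Now $e_\rho\mathcal H(M)\cong\mathbb C[t^{\pm1}]$, and $f\otimes f'\mapsto f\,df'$ identifies $HH_1$ of this ring with its module of 1-forms. The cycle $c$ goes to $dt/t$, and $[u]$ goes to
$$\operatorname{tr}(u^{-1}du)=\frac{d\det u}{\det u}=m\,\frac{dt}{t}.\qquad\blacksquare$$

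The cycles $(\rho,-\rho)$ form a basis of $H_1^M(Y)$. The cycles $\pi-\pi'$ in (b) span $H_1^G(X)$, because the chamber complex is the complexification of the same complex with integral representation rings. In degree 1 it therefore suffices to check the theorem on these cycles.

## 3. Proof for restriction

The space $\mathsf rV$ is the space of $N$-coinvariants of $V$, with the action of $M$ twisted by a character trivial on $L$. For a subspace $E\subset V$, let $\overline E$ be its image in $\mathsf rV$. Then $\overline{tE}=t\overline E$.

Let $H\subset G$ be compact and open. Grouping the summands of $\operatorname{ind}_H^G\sigma=\bigoplus_{g\in G/H}g\sigma$ into $N$-orbits gives
$$\mathsf r(\operatorname{ind}_H^G\sigma)=\bigoplus_{g\in N\backslash G/H}\overline{g\sigma},\qquad \overline{g\sigma}\cong(g\sigma)^{N\cap gHg^{-1}},\tag{2}$$
since invariants and coinvariants agree for compact groups. The Iwasawa decomposition $G=\bigsqcup_nNt^nK_j$ therefore gives
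$$\mathsf r(\operatorname{ind}_{K_j}^G\sigma)=\bigoplus_{n\in\mathbb Z}t^n\overline\sigma\cong\operatorname{ind}_L^M\sigma^{N_j}.\tag{3}$$

For a finite-dimensional representation $\pi$ of $J$, consider the following $L$-submodules of $\mathsf r(\operatorname{ind}_J^G\pi)$:
$$A=\overline\pi\cong\pi^{N_0},\qquad B=\overline{w\pi}\cong(\pi^{\bar N_1})^w .$$
Thus $\mathrm R_1\pi=(A,B)$. The Bruhat decomposition over the residue field gives $K_0=J\sqcup N_0wJ$ and $K_1=N_1J\sqcup twJ$. So by (2),
$$\overline{\operatorname{ind}_J^{K_0}\pi}=A\oplus B,\qquad \overline{\operatorname{ind}_J^{K_1}\pi}=A\oplus tB.\tag{4}$$
In particular $(\operatorname{ind}_J^{K_j}\pi)^{N_j}\cong A\oplus B$ for $j=0,1$, which says that $\mathrm R$ is a chain map.

**Degree 0.** The formula $\mathsf r\mu_G=\mu_M\mathrm R$ follows from (3) and Lemma 1(a).

**Degree 1.** Take $\pi,\pi',a,b,u$ as in Lemma 1(b), and define $A',B'$ from $\pi'$. By (4), $\mathsf ra$ maps $A\oplus tB$ onto $A'\oplus tB'$, and $\mathsf rb$ maps $A'\oplus B'$ onto $A\oplus B$.

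Fix a character $\rho$ of $L$ and pass to $\rho$-isotypic parts, denoted by a subscript. By (3) and (4), bases of $A_\rho,B_\rho$ and of $A'_\rho,B'_\rho$ give $\mathbb C[t^{\pm1}]$-bases of the $\rho$-parts of the two Jacquet modules. In these bases the matrix of $\mathsf rb$ is constant. The matrix of $\mathsf ra$ becomes constant once the basis vectors in $B_\rho$ and $B'_\rho$ are multiplied by $t$. Hence
$$\det(\mathsf ru)_\rho\in\mathbb C^\times\, t^{\dim B'_\rho-\dim B_\rho}.$$
Apply Lemma 1(c) and sum over $\rho$. Since $A+B=A'+B'$ in $\mathcal R(L)$, we get
$$\mathsf r\mu_G(\pi-\pi')=[\mathsf ru]=\mu_M(B'-B,\,B-B')=\mu_M(A-A',\,B-B')=\mu_M\mathrm R_1(\pi-\pi').\qquad\blacksquare$$

## 4. An inequality on $\mathrm{SL}_2(\mathcal O)$

For a profinite group $H$ we have $\mathcal H(H)=\bigoplus_\sigma\operatorname{End}(\sigma)$, summed over the irreducible unitary representations. For $T\in\operatorname{End}(\sigma)$, the left ideal $\operatorname{End}(\sigma)T$ consists of the operators vanishing on $\ker T$. It is a sum of $\operatorname{rank}T$ copies of $\sigma$. The Haar probability measure of a closed subgroup acts on $\sigma$ as an orthogonal projection.

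For example, $y_1x_0e_\rho$ and $x_0y_1e_\rho$ are adjoint, so they have the same rank in every irreducible representation of $J$. Thus
$$\iota\rho\cong\mathcal H(J)\,x_0y_1e_\rho.\tag{5}$$

**Lemma 2.** *For every $j$, right multiplication by $x_j$ is an isomorphism*
$$\mathcal H(K_j)\,y_jx_{j-1}\xrightarrow{\ \sim\ }\mathcal H(K_j)\,y_{j+1}x_j .$$

*Proof.* Conjugation by $\operatorname{diag}(\varpi^{-1},1)$ raises all indices by one, so we may take $j=0$. Write $K=K_0$. Over each ring $\mathcal O/\mathfrak p^n$, a matrix of determinant one whose lower left entry $s$ is a unit is uniquely of the form
$$\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ s&1\end{pmatrix}\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}=\begin{pmatrix}1+\alpha s&*\\ s&1+s\gamma\end{pmatrix}.$$
So if $(\alpha,s,\gamma)$ is uniformly distributed in $\mathcal O\times\mathcal O^\times\times\mathcal O$, this product is uniformly distributed in the complement of $J$ in $K$. As $[K:J]=q+1$, its distribution is $((q+1)e_K-e_J)/q$. Splitting the average $y_0$ into the parts $s\in\mathfrak p$ and $s\in\mathcal O^\times$ gives
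$$x_0y_0x_0=\frac1q\,x_0y_1x_0+\frac{q-1}{q}\cdot\frac{(q+1)e_K-e_J}{q}.\tag{6}$$

Now work in an irreducible unitary representation $\sigma$ of $K$, and let $\xi\in x_0\sigma$. Since $\bar N_1\subset J$, we have $\|e_J\xi\|\le\|y_1\xi\|$. So (6) gives
$$q^2\|y_0\xi\|^2=q\|y_1\xi\|^2-(q-1)\|e_J\xi\|^2+(q^2-1)\|e_K\xi\|^2\ \ge\ \|y_1\xi\|^2.\tag{7}$$
Together with $y_0=y_0y_1$, this shows that $y_0x_0$ and $y_1x_0$ have the same kernel. Therefore right multiplication by $x_0$ maps $\operatorname{End}(\sigma)y_0x_{-1}$ onto
$$\operatorname{End}(\sigma)y_0x_0=\operatorname{End}(\sigma)y_1x_0 .$$
The source and target have the same dimension, because $w^{-1}y_0x_{-1}w=x_0y_1$ is the adjoint of $y_1x_0$. So the map is bijective. Summing over $\sigma$ proves the lemma. $\blacksquare$

## 5. Proof for induction

Fix a character $\rho$ of $L$. We regard compact induction from an open subgroup as extension of scalars between Hecke algebras. Put
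$$P_j=\mathcal H(G)\,y_{j+1}x_je_\rho,\qquad\text{so that}\qquad P_0=\operatorname{ind}_J^G\iota\rho .$$
Induce Lemma 2 to $G$ and multiply by $e_\rho$. This shows that right multiplication by $x_j$ is an isomorphism $P_{j-1}\to P_j$. Since $x_1x_2\cdots x_j=x_j$, it follows that
$$P_0\to P_j,\quad f\mapsto fx_j,\quad\text{is bijective for every }j\ge1.\tag{8}$$

Let $\mathcal E$ be the space of coinvariants of $\mathcal H(G)$ under right translation by $N$, with quotient map $f\mapsto\bar f$. It is a left $G$-module and a right $M$-module. As $N$ is the increasing union of the $N_j$, we have $\overline{fx_j}=\bar f$ for all $j$, and $\bar f=0$ if and only if $fx_j=0$ for large $j$.

Integration along $N$ identifies $\mathcal E$ with $C_c^\infty(G/N)$, which is $\mathsf i(\mathcal H(M))$ by induction in stages. These identifications respect the right $M$-actions up to a power of the modulus character, which is trivial on $L$. Since $\operatorname{ind}_L^M\rho=\mathcal H(M)e_\rho$, we obtain
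$$\mathsf i(\operatorname{ind}_L^M\rho)=\mathcal Ee_\rho .$$
Moreover, $\mathsf i$ takes the automorphism $t$ of $\operatorname{ind}_L^M\rho$ to a nonzero scalar multiple of right translation by $t$.

**Proposition 3.** *The map $f\mapsto\bar f$ is an isomorphism $P_0\to\mathcal Ee_\rho$. Thus $\operatorname{ind}_J^G\iota\rho\cong\mathsf i(\operatorname{ind}_L^M\rho)$.*

*Proof.* If $f\in P_0$ and $\bar f=0$, then $fx_j=0$ for large $j$, so $f=0$ by (8).

For surjectivity, let $h\in\mathcal H(G)e_\rho$. The groups $\bar N_j$ shrink to the identity, so $h=hy_{j+1}$ for large $j$, and then $hx_j\in P_j$. By (8), $hx_j=fx_j$ for some $f\in P_0$. Hence $\bar h=\bar f$. $\blacksquare$

Now put $\pi=\iota\rho$ and $\pi'=\mathcal H(J)x_0y_1e_{\rho^w}$. By (5), $\pi'\cong\iota(\rho^w)$. We have
$$(tw)^{-1}\,y_2x_1e_\rho\,(tw)=w^{-1}\,y_0x_{-1}e_\rho\,w=x_0y_1e_{\rho^w}.$$
Since $tw\in K_1$ and $w\in K_0$, Lemma 2 shows that the following right multiplications are isomorphisms:
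$$
\begin{aligned}
a\colon\quad&\operatorname{ind}_J^{K_1}\pi\ \xrightarrow{\ \cdot\,x_1\ }\ \mathcal H(K_1)y_2x_1e_\rho\ \xrightarrow{\ \cdot\,tw\ }\ \operatorname{ind}_J^{K_1}\pi',\\
b\colon\quad&\operatorname{ind}_J^{K_0}\pi'\ \xrightarrow{\ \cdot\,w^{-1}\ }\ \mathcal H(K_0)y_0x_{-1}e_\rho\ \xrightarrow{\ \cdot\,x_0\ }\ \operatorname{ind}_J^{K_0}\pi .
\end{aligned}
$$
In particular $\operatorname{ind}_J^{K_j}\iota\rho\cong\operatorname{ind}_J^{K_j}\iota(\rho^w)$ for $j=0,1$, which says that $\mathrm I$ is a chain map.

**Degree 0.** Let $z$ be $(\rho,0)$ or $(0,\rho)$. By Lemma 1(a) and Proposition 3,
$$\mathsf i\mu_M(z)=[\mathsf i(\operatorname{ind}_L^M\rho)]=[\operatorname{ind}_J^G\iota\rho]=\mu_G\mathrm I_0(z).$$

**Degree 1.** The automorphism $u$ of $P_0$ obtained from $a$ and $b$ is right multiplication by
$$(x_1\,tw)(w^{-1}x_0)=x_1\,t\,x_0 .$$
The factors $x_1$ and $x_0$ act trivially on $\mathcal E$. So Proposition 3 identifies $u$ with right translation by $t$ on $\mathcal Ee_\rho$, which is $\mathsf i(t)$ up to a nonzero scalar. Parts (c) and (b) of Lemma 1 now give
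$$\mathsf i\mu_M(\rho,-\rho)=[\mathsf i(t)]=[u]=\mu_G\bigl(\iota\rho-\iota(\rho^w)\bigr)=\mu_G\mathrm I_1(\rho,-\rho).$$

Both chamber complexes vanish outside degrees 0 and 1, so the theorem is proved. $\blacksquare$
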